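\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Optimal quantum commitment is governed by sums of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No quantum commitment protocol is both concealing and binding, and for a
single bit the best compromise is known. We consider commitment to one of
$d\ge3$ values, where the two cheating probabilities obey Kitaev's bound
$P_AP_B\ge1/d$. We show that this bound can be approached at $P_B=p$ if and
only if $1/p$ times the identity is a sum of $d$ orthogonal projections. We
prove a stronger impossibility bound, and match it with protocols, for all
$p$ when $d=3$ or $4$, and for nearly concealing protocols for every $d$.
For two-bit strings the optimal curve has infinitely many corners. The
optimal value of $\max(P_A,P_B)$ is $0.5818\ldots$ for $d=3$ and
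$1/\sqrt d$ for every $d\ge4$.
\end{abstract}

\maketitle

\paragraph{Introduction.}
Quantum mechanics protects two partners against an eavesdropper much better
than it protects them against each other. The basic illustration is the
task of commitment, for which the question is now a quantitative one: how
much cheating is unavoidable?

A sealed bid gives a concrete example. Alice chooses one of $d$ prices and
hands Bob an envelope. Bob should learn little about the price before the
envelope is opened, and Alice should have little freedom to claim another
price afterwards. The case $d=2$ is bit commitment, and the case $d=2^n$ is
commitment to a string of $n$ bits.

Mayers~\cite{mayers} and Lo and Chau~\cite{lochau} proved that the two
requirements cannot both be met; see also~\cite{dksw}. Tradeoffs between
them were studied by Spekkens and Rudolph~\cite{sr}. Chailloux and
Kerenidis~\cite{ck11} then settled the case $d=2$: one party can always
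cheat with probability $0.739$, and this is optimal. Less is known for
$d\ge3$. Tradeoffs for strings, mostly under other measures of
concealment, appear in~\cite{bchlw,jain}. A commitment gives a way to roll
a $d$-sided die, so Kitaev's argument~\cite{kitaev,as} shows that the
product of the cheating probabilities is at least $1/d$.
Sikora~\cite{sikora} attained this bound when Bob's cheating probability is
the inverse of an integer. For $d$ not a square his protocols leave a
difference in the larger of the two probabilities, for example $0.600$
against $0.577$ for $d=3$, and $0.467$ against $0.447$ for $d=5$.

Here we close this difference for every $d$ and find all the points at
which Kitaev's bound is tight. We also obtain the whole optimal tradeoff
for $d=3$ and $d=4$, and its nearly concealing part for every $d$. The
answer is expressed through the theorem of Kruglyak, Rabanovich and
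Samoilenko on sums of projections~\cite{krs02,krs03}. That theorem has been
applied to Bell correlations~\cite{dpp,mps} but, to our knowledge, not to
commitment.

\paragraph{The model for quantum commitment.}
We use the model of~\cite{ck11} with $d$ values in place of two. Alice and
Bob hold finite dimensional registers, initially in the state $|0\rangle$.
For any finite number of rounds they apply local unitary transformations
and pass registers to each other. Measurements are deferred, and their
records stay with the party who made them. A classical message is a
register that both parties copy in a fixed basis. There is no trusted
device, and protocols that rely on separated agents~\cite{kent} are outside
the model.

Alice's operations are controlled by a private input $i\in\{1,\dots,d\}$.
When both parties are honest, the commit phase produces a pure state
$|\psi_i\rangle$, and at the end of the unveil phase Bob accepts $i$ with
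certainty. We write $\rho_i$ for Bob's part of $|\psi_i\rangle$.

The fidelity of two positive operators is
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. We use its joint concavity,
its monotonicity under measurements, Uhlmann's theorem, and Alberti's
formula~\cite{watrous},
\begin{equation}\label{alberti}
2F(\omega,\rho)=\inf_{W>0}\,\bigl[\Tr(\omega W^{-1})+\Tr(\rho W)\bigr].
\end{equation}

\paragraph{Cheating probabilities and sums of projections.}
Let $P_B$ be the largest probability that a dishonest Bob guesses a
uniformly random input of an honest Alice at the end of the commit phase.
Let $P_A$ be the largest probability that a dishonest Alice makes an honest
Bob accept a uniformly random value, given to her only after the commit
phase. The cheaters have unlimited power. The optimal tradeoff is
\[
\Gamma_d(p)=\inf\{P_A:\ P_B\le p\},\qquad 1/d\le p\le1,
\]
where the infimum is over all protocols.

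Let $\Sigma_d$ be the set of $\alpha\in[1,d]$ for which some $d$ orthogonal
projections on a nonzero Hilbert space add up to $\alpha I$. The following
is proved in~\cite{krs02,krs03}. We have $\Sigma_3=\{1,3/2,2,3\}$. For
$d\ge4$, put $\alpha_1=1$ and $\alpha_{k+1}=d/(d-\alpha_k)$. Then
$\Sigma_d$ consists of the point $d$, the points $\alpha_k$ and
$d-\alpha_k$, and the closed interval with ends $(d\pm\sqrt{d^2-4d})/2$, to
which these two sequences converge. Every rational point of $\Sigma_d$ is
realized by finite matrices. In particular $\Sigma_4$ consists of $2$ and
the numbers $2\pm2/n$ that lie in $[1,4]$.

A \emph{gap} is a maximal open interval $(\alpha,\beta)$ of $[1,d]$ that
misses $\Sigma_d$. With each gap we associate
\begin{equation}\label{constants}
a=\sqrt\alpha,\quad b=\sqrt\beta,\quad m=\frac{ab}{a+b},\quad
c=abm,\quad c'=a+b-m .
\end{equation}
The line $c'-cp$ takes the value $a$ at $p=1/\alpha$ and the value $b$ at
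$p=1/\beta$. Define
\[
\gamma_d(p)=
\begin{cases}
1/(dp) & \text{if } 1/p\in\Sigma_d,\\
(c'-cp)^2/d & \text{if } 1/p \text{ lies in a gap.}
\end{cases}
\]
Thus $\sqrt{\gamma_d}$ follows Kitaev's bound over $\Sigma_d$ and a chord
over each gap. The result of~\cite{ck11} corresponds to $d=2$, with the
single gap $(1,2)$. Our result is that, for every $d\ge3$:
\begin{enumerate}
\item[(i)] $\Gamma_d(p)\le\gamma_d(p)$ for all $p$.
\item[(ii)] $\Gamma_d(p)=\gamma_d(p)$ for all $p$ if $d=3$ or $d=4$. For
every $d$, the same equality holds if $1/p\in\Sigma_d$ or $p\le1/(d-1)$.
\item[(iii)] $\Gamma_d(p)>1/(dp)$ whenever $1/p\notin\Sigma_d$.
\end{enumerate}

For $d\ge4$ the number $\sqrt d$ lies in the central interval of
$\Sigma_d$, so the infimum of $\max(P_A,P_B)$ is exactly $1/\sqrt d$. For
$d=3$ it is the solution of
\[
\sqrt{3p}=4\sqrt2-\tfrac32\sqrt6-(6\sqrt2-3\sqrt6)\,p ,
\]
which is $0.5818\ldots$. The last case of (ii) is the optimal form of
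Mayers' theorem for every alphabet: if $P_B\le1/d+\epsilon$ with
$\epsilon\le1/[d(d-1)]$, then
\[
\sqrt{P_A}\ \ge\ 1-\frac{(d-1)\,\epsilon}{1+\sqrt{1-1/d}} ,
\]
and this cannot be improved.

\paragraph{The frame protocols.}
We first describe the protocols that establish (i). Let
$\alpha\in\Sigma_d$ be rational, and let $Q_1,\dots,Q_d$ be projections on
$\mathbb C^M$ with sum $\alpha I$. Such a family is called a tight fusion
frame. After taking the direct sum of its cyclic shifts, we may assume that
every $Q_i$ has the same rank $r=\alpha M/d$. To commit to $i$, Alice sends
the second half of
\[
|\phi_i^\alpha\rangle=r^{-1/2}\sum_j|j\rangle\otimes Q_i|j\rangle .
\]
To unveil, she sends $i$ and the first half, and Bob projects onto
$|\phi^\alpha_i\rangle$. Sikora's subset protocols~\cite{sikora} are of
this form, with commuting projections.

Since $\rho_i=Q_i/r\le I/r$, we have $P_B\le M/(dr)=1/\alpha$. If a
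dishonest Alice leaves Bob with a state $\sigma$, she unveils $i$ with
probability at most $F(\sigma,\rho_i)^2\le\Tr(\sigma Q_i)$. Hence
$P_A\le\alpha/d$. Every irrational point of $\Sigma_d$ is a limit from
above of rational points of $\Sigma_d$, so (i) holds when $1/p\in\Sigma_d$.

For a gap $(\alpha,\beta)$ we combine two frames by a coherent weak coin
flip, as is done for $d=2$ in~\cite{ck11}. We need the following
result~\cite{mochon,ck09}. For every $\epsilon>0$ there is a protocol with
outcomes labeled $\alpha$ and $\beta$, in which honest parties agree and
obtain $\alpha$ with a probability $\tau$ that is within $\epsilon$ of any
prescribed value. A dishonest Bob cannot make Alice output $\alpha$ with
probability above $\tau+\epsilon$. A dishonest Alice cannot make Bob output
$\beta$ with probability above $1-\tau+\epsilon$.

The parties run this protocol without measuring. Controlled by her outcome
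register $o$, Alice prepares $|\phi_i^o\rangle$ and sends its second half,
the two frames being placed in a common space. To unveil, she sends $i$ and
all her registers, and Bob projects onto the honest global state.

A dishonest Bob holds a state $\sum_o\sigma_o\otimes\rho_i^o$, where
$\rho_i^o$ is the second half of $|\phi_i^o\rangle$, the operators
$\sigma_o$ do not depend on $i$, and $\Tr\sigma_\alpha\le\tau+\epsilon$.
Therefore
\[
P_B\le(\tau+\epsilon)/\alpha+(1-\tau-\epsilon)/\beta .
\]

Now let Alice be dishonest. Imagine that, after the commit phase, Bob reads
his outcome $o$ and then tests the $i$th projection of the frame $o$. Let
$q\le1-\tau+\epsilon$ be the probability of $o=\beta$, and let $q_{o,i}$ be
the probability that he reads $o$ and the test succeeds. The honest state
always passes the test. By monotonicity, the fidelity of Bob's state with
the honest one is therefore at most
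$\sqrt{\tau q_{\alpha,i}}+\sqrt{(1-\tau)q_{\beta,i}}$. Moreover
$\sum_iq_{\alpha,i}\le\alpha(1-q)$ and $\sum_iq_{\beta,i}\le\beta q$. For
Alice's best strategy, the triangle inequality in $\mathbb R^d$ gives
\[
\sqrt{dP_A}\le a\sqrt{\tau(1-q)}+b\sqrt{(1-\tau)q}.
\]
The right side increases with $q$ on $[0,1-\tau]$. As $\epsilon\to0$, the
bounds on $P_B$ and $\sqrt{dP_A}$ thus tend to
$\tau/\alpha+(1-\tau)/\beta$ and $\tau a+(1-\tau)b$. These points fill the
chord, which proves (i).

\paragraph{The proof.}
We turn to the lower bounds, which take five steps. The first step reduces
them to an inequality for $d$ states. The second step turns this into an
operator inequality of Bell type, and yields Kitaev's bound and (iii). The
third step treats the gap $(d-1,d)$. The fourth step reduces the other gaps
for $d=3,4$ to the existence of one real function, and the fifth step
constructs that function.

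\emph{The first step.}
The attacks are those of~\cite{mayers,lochau}, in the form used
in~\cite{ck11}. Put $\omega_i=\rho_i/d$ and $\rho=\sum_i\omega_i$. Bob
follows the commit phase and then makes the best measurement. By
semidefinite duality~\cite{watrous}, he succeeds with probability $\Tr Y$
for some $Y$ with $Y\ge\omega_i$ for all $i$. So $1/d\le\Tr Y\le P_B$.

Alice follows the commit phase with her input in uniform superposition,
which leaves Bob with $\rho$. Given $i$, she uses Uhlmann's theorem to
reach a state whose overlap with $|\psi_i\rangle$ is $F(\rho_i,\rho)$, and
she unveils honestly. Bob accepts with probability at least
$F(\rho_i,\rho)^2$. By the Cauchy--Schwarz inequality,
\[
\sqrt{dP_A}\ge\sum_iF(\omega_i,\rho).
\]
To obtain $\sqrt{dP_A}\ge c'-cP_B$, it is therefore enough to prove that
\begin{equation}\label{phi}
\Phi=\sum_iF(\omega_i,\rho)-c'\Tr\rho+c\Tr Y\ge0
\end{equation}
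for all operators $0\le\omega_i\le Y$, normalized or not, with
$\rho=\sum_i\omega_i$.

\emph{The second step.}
On the support of $Y$, write $\omega_i=Y^{1/2}Q_iY^{1/2}$ with
$0\le Q_i\le I$. For fixed $Y$, the quantity $\Phi$ is concave in the
$Q_i$. We may thus replace them by extreme points, that is, by projections,
without increasing $\Phi$.

Let $|\xi\rangle=\sum_j|j\rangle\otimes Y^{1/2}|j\rangle$. Then
$\|\xi\|^2=\Tr Y$ and
$\Tr(Y^{1/2}XY^{1/2}W)=\langle\xi|X^{\mathsf T}\otimes W|\xi\rangle$. We
rename $Q_i^{\mathsf T}$ as $Q_i$, put $T=\sum_iQ_i$, and omit tensor
signs. By (\ref{alberti}), $\Phi$ is the infimum of
$\langle\xi|\mathcal B-c'T+c|\xi\rangle$, where
\[
\mathcal B=\tfrac12\sum_i\bigl(Q_iW_i^{-1}+TW_i\bigr)
\]
and the operators $W_i>0$ act on the second factor. So (\ref{phi}) follows
from
\begin{equation}\label{bell}
\mathcal B\ge c'T-c .
\end{equation}
Expanding the squares, one finds
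\begin{equation}\label{sos}
\mathcal B-c'T+c=g(T)+\tfrac12\sum_iW_i^{-1}\bigl(Q_i-W_i\sqrt T\bigr)^2,
\end{equation}
where
\[
g(t)=t^{3/2}-c't+c=(\sqrt t-a)(\sqrt t-b)(\sqrt t+m).
\]

First take $\alpha=\beta=1/p$ in (\ref{constants}). Then $g\ge0$, and we
recover Kitaev's bound $\Gamma_d(p)\ge1/(dp)$. This proves (ii) when
$1/p\in\Sigma_d$.

Suppose now that $\Gamma_d(p)=1/(dp)$. We show that
$\alpha=1/p\in\Sigma_d$ by a limiting argument of the kind used for
self-testing in~\cite{mps}. There is a sequence of $\xi,Q_i,W_i$, with
$1/d\le\|\xi\|^2\le1$, along which the expectation of (\ref{sos}) tends to
$0$. Hence
\[
(\sqrt T-a)\xi\to0,\qquad W_i^{-1/2}(Q_i-W_i\sqrt T)\xi\to0 .
\]
Let $E_i$ be the spectral projection of $W_i$ for the values above
$1/(2a)$. Multiply the second relation by the uniformly bounded operators
$Q_i(I-E_i)W_i^{1/2}$ and $(I-Q_i)E_iW_i^{-1/2}$, and use the first
relation. This gives
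\[
Q_i(I-E_i)(I-aW_i)\xi\to0,\qquad (I-Q_i)E_i\xi\to0 .
\]
Since $I-aW_i\ge1/2$ on the range of $I-E_i$, we get $(Q_i-E_i)\xi\to0$.

Consequently any fixed product $X$ of the $Q_i$ can be replaced on $\xi$,
in the limit, by the reversed product of the $E_i$. The latter commutes
with $T$, so $(T-\alpha)X\xi\to0$. Take a limit point of the normalized
vector states on the universal $C^*$-algebra of $d$ projections. In its GNS
representation the projections add up to $\alpha I$. This proves (iii).

In a true gap, $g$ is negative between $\alpha$ and $\beta$, and the
squares in (\ref{sos}) must make up for it. For a maximally entangled $\xi$
one could minimize a trace and find that the minimizers are sums of tight
frames, as in~\cite{cf}. Here $\xi$ is arbitrary, and we need other
arguments.

\emph{The third step.}
Let $\alpha=d-1$ and $\beta=d$, with $d\ge3$. Put
\[
\ell(t)=c'-\frac{b^2}{\sqrt t+b},\qquad h(t)=\sqrt t-\ell(t),
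\]
so that $(t-d)h(t)=g(t)$. The operators
\[
N_i=\tfrac12\bigl[Q_i\,\ell(T)+\ell(T)\,Q_i\bigr]+h(T)
\]
add up to $T^{3/2}-g(T)=c'T-c$. We claim that, in every unit vector of the
first factor,
\begin{equation}\label{vector}
\langle N_i\rangle\le\sqrt{\langle Q_i\rangle\langle T\rangle}.
\end{equation}
This implies $2N_i\le Q_i/\lambda+\lambda T$ for every $\lambda>0$.
Applying it on each eigenspace of $W_i$ and summing over $i$ gives
(\ref{bell}).

Put $q=\langle Q_i\rangle$, $\mu=\langle\sqrt T\rangle$,
$\nu=(\langle T\rangle-\mu^2)^{1/2}$ and $\kappa=b/(\mu+b)\le1$. We have
$|\ell(t)-\ell(\mu^2)|\le\kappa|\sqrt t-\mu|$, so $\ell(T)$ has standard
deviation at most $\kappa\nu$. Bounding the covariance of $Q_i$ and
$\ell(T)$ by the product of their standard deviations, we obtain
\[
\langle N_i\rangle\le q\mu+(1-q)\langle h(T)\rangle
+\kappa\nu\sqrt{q(1-q)} .
\]
If $\langle h(T)\rangle\le0$, the Cauchy--Schwarz inequality gives
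(\ref{vector}).

Otherwise, note that $h'(t)=(\sqrt t+2b)/[2(\sqrt t+b)^2]$ is decreasing,
that $h(\alpha)=0$, and that $h'(\alpha)\le3/(8a)$. Since
$T\le\alpha+Q_i$,
\[
0<\langle h(T)\rangle\le h'(\alpha)\bigl(\langle T\rangle-\alpha\bigr)
\le\frac{3q}{8a}.
\]
In particular $\mu\ge\langle T\rangle/b>a^2/b$. It follows that
$\kappa\le d/(2d-1)\le3/5$ and
$\langle h(T)\rangle\le3bq\mu/(8a^3)\le q\mu/4$. Hence
\[
\langle N_i\rangle\le\sqrt q\,\Bigl[\sqrt q\,\Bigl(1+\frac{1-q}4\Bigr)\mu
+\frac35\sqrt{1-q}\;\nu\Bigr].
\]
The squares of the coefficients of $\mu$ and $\nu$ in the bracket add up to
at most $q+(1-q)(\frac12+\frac1{16}+\frac9{25})\le1$. So (\ref{vector})
holds again. This proves (ii) for $p\le1/(d-1)$.

\emph{The fourth step.}
Let $d=3$ or $4$, and put $u(t)=(c't-c)/\sqrt t$. Call a function $w\ge0$
on $[0,2]$ \emph{admissible} if $w(0)=0$ and the function $v(x)=w(x)^2/x$,
with $v(0)=0$, is nondecreasing and satisfies $v(x)+v(2-x)\le2$. We show
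that (\ref{bell}) holds if some admissible $w$ satisfies
\begin{equation}\label{scalar}
w(x)+\tilde w(y)\ge u(x+y)\qquad\text{whenever } x+y>0 .
\end{equation}
Here $x\in[0,2]$. For $d=4$ we take $y\in[0,2]$ and $\tilde w=w$. For $d=3$
we take $y\in\{0,1\}$ and $\tilde w(y)=y$.

Put $R=Q_1+Q_2$, $Z=W_1+W_2$, $\tilde R=T-R$ and
$\tilde Z=\sum_{i>2}W_i$. Let $C=w(R)R^{-1}$, taken to be $0$ on the kernel
of $R$. Two projections decompose the space into invariant blocks of
dimension one or two~\cite{halmos}. On an irreducible block of dimension
two, $R$ has eigenvalues $x$ and $2-x$. A unit vector in the range of $Q_1$
or $Q_2$ has weights $x/2$ and $(2-x)/2$ on the two eigenvectors, so the
expectation of $C^2$ in it is $[v(x)+v(2-x)]/2\le1$. On blocks of dimension
one we use $v(1)\le1$ and $v(2)\le2$. Thus $Q_iC^2Q_i\le Q_i$ for $i=1,2$.

Now put $J_i=Q_iCW_i^{-1}-w(R)Z^{-1}$. Expanding
$J_1W_1J_1^\dagger+J_2W_2J_2^\dagger\ge0$ gives
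\[
Q_1W_1^{-1}+Q_2W_2^{-1}\ge w(R)^2Z^{-1}.
\]
Likewise $\sum_{i>2}Q_iW_i^{-1}\ge\tilde w(\tilde R)^2\tilde Z^{-1}$, with
equality if $d=3$. Therefore
\begin{equation}\label{split}
2\mathcal B\ge\bigl[w(R)^2Z^{-1}+RZ+\tilde RZ\bigr]
+\bigl[\tilde w(\tilde R)^2\tilde Z^{-1}+R\tilde Z+\tilde R\tilde Z\bigr].
\end{equation}

Fix a unit vector of the tensor product. The observables $R$ and $\tilde R$
need not commute, but each commutes with $Z$. Gluing the joint
distributions of $(R,Z)$ and $(\tilde R,Z)$ along $Z$ gives classical
random variables $x,y,\zeta$. The expectation of the first bracket is
\[
\mathbb E\bigl[w(x)^2/\zeta+(x+y)\zeta\bigr]\ge
2\,\mathbb E\bigl[w(x)\sqrt{x+y}\bigr].
\]
In the same way, the expectation of the second bracket is at least
$2\,\mathbb E[\tilde w(y)\sqrt{x+y}]$, for a possibly different coupling of
the same two distributions of $x$ and $y$.

The monotonicity of $v$ removes this discrepancy. For $y'>y$,
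\[
w(x)\bigl(\sqrt{x+y'}-\sqrt{x+y}\bigr)
=\frac{(y'-y)\sqrt{v(x)}\,\sqrt x}{\sqrt{x+y'}+\sqrt{x+y}}
\]
is nondecreasing in $x$. So $w(x)\sqrt{x+y}$ is supermodular, and so is
$\tilde w(y)\sqrt{x+y}$. By the rearrangement inequality~\cite{tchen}, both
expectations are minimized by the same coupling, the one that orders $x$
and $y$ oppositely. For that coupling, (\ref{split}) and (\ref{scalar})
give
\[
\langle\mathcal B\rangle\ge
\mathbb E\bigl[(w(x)+\tilde w(y))\sqrt{x+y}\bigr]\ge c'\langle T\rangle-c .
\]

\emph{The fifth step.}
It remains to find $w$. We add to $x$ a small zigzag, which vanishes at the
eigenvalues of $R$ in the two frames, and then a quadratic correction.

We begin with some estimates. The function
$f(t)=t-u(t)=t-c'\sqrt t+c/\sqrt t$ is convex and vanishes at $\alpha$ and
$\beta$. Its slopes there satisfy $0<f'(\beta)<L$, where
\[
L=-f'(\alpha)=\frac{(\beta-\alpha)(a+2b)}{2a(a+b)^2}
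\le\frac38\Bigl(\frac\beta\alpha-1\Bigr).
\]
Put $t=x+y$. Let $V$ be the larger of the values at $t$ of the tangents to
$f$ at $\alpha$ and $\beta$. Let $t_0\in\{\alpha,\beta\}$ be the point of
contact of that tangent, and put $z=|t-t_0|$ and $D=f(t)-V$. Then
$|V|\le Lz$, and direct subtraction gives
\begin{equation}\label{slack}
D=(\sqrt t-\sqrt{t_0})^2\Bigl[1-f'(t_0)+\frac{c}{t_0\sqrt t}\Bigr]
\ge\frac{Kz^2}{(\sqrt t+b)^2},
\end{equation}
where $K=1-L+a^2/[(a+b)\sqrt t\,]$.

For $d=4$ the remaining gaps are the \emph{left} gaps
$(2-\frac2n,2-\frac2{n+1})$ and the \emph{right} gaps
$(2+\frac2{n+1},2+\frac2n)$, with $n\ge2$. For these, put $\eta=2/(n+1)$
and $\eta'=2/n$. For $d=3$ the left gap is $(1,\frac32)$ and the right gap
is $(\frac32,2)$, and we put $\eta=1/2$ and $\eta'=1$. Define
\[
\begin{array}{llll}
\theta=2-x,\ & \tilde\theta=2-y,\ & \delta=2-t & \text{for a left gap,}\\
\theta=x, & \tilde\theta=y, & \delta=t-d+2\quad & \text{for a right gap.}
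\end{array}
\]
For $d=4$ we have $\delta=\theta+\tilde\theta-2$. For $d=3$ we have
$\delta=\theta$ or $\delta=\theta-1$. In all cases the ends of the gap are
at $\delta=\eta$ and $\delta=\eta'$, so that $z\ge\eta-\delta$ and
\[
V=\max\{-L_1(\delta-\eta),\ L_2(\delta-\eta')\}
\]
with constants $L_1,L_2\in(0,L]$.

Let $\Omega(\theta)$ be the continuous piecewise linear function on $[0,2]$
defined as follows. It passes through zero with slope $-L_2$ at the
multiples of $\eta'$, including $0$ and $2$. It passes through zero with
slope $L_1$ at the other multiples of $\eta$. These two kinds of zeros
alternate, and there is one corner between consecutive zeros. Then
\[
\Omega(2-\theta)=-\Omega(\theta),\qquad |\Omega|\le L\eta/2,\qquad
|\Omega|\le L\theta .
\]
Let $\theta_1$ be a rising zero and $\theta_2$ the next zero, or let
$\theta_1=\theta_2=2$. Since all slopes lie between $-L_2$ and $L_1$, we
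have on all of $[0,2]$
\begin{equation}\label{peak}
\Omega(\theta)\ge\min\{L_1(\theta-\theta_1),\ -L_2(\theta-\theta_2)\}.
\end{equation}

Write $\Omega=\Omega(\theta)$. Put $\tilde\Omega=\Omega(\tilde\theta)$ for
$d=4$ and $\tilde\Omega=0$ for $d=3$. The purpose of the zigzag is the
inequality
\begin{equation}\label{zigzag}
\sigma=\Omega+\tilde\Omega+V\ge0 .
\end{equation}
For $d=3$ this is (\ref{peak}) with $(\theta_1,\theta_2)=(\frac12,1)$ or
$(\frac32,2)$. For $d=4$, each $\theta$ has an index
$j\in\{1,\dots,n+1\}$ with
\[
\Omega=\max\{L_1(\theta-j\eta),\ -L_2(\theta-(j-1)\eta')\}.
\]
Apply (\ref{peak}) to $\tilde\theta$ with $\theta_1=(n+2-j)\eta$ and
$\theta_2=(n+2-j)\eta'$. The sum $\Omega+\tilde\Omega$ is then at least
$L_1(\delta-\eta)$ or at least $-L_2(\delta-\eta')$, which is
(\ref{zigzag}).

We need two more bounds. If $\theta<\eta$, then
$\Omega^2\le L^2\theta(\eta-\theta)$, and $z\ge\eta-\theta$ because
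$\delta\le\theta$. Hence, for every $\theta$,
\begin{equation}\label{cost}
\Omega^2/\theta\le(\Omega^2+L^2z^2)/\eta ,
\end{equation}
where the left side is read as $0$ at $\theta=0$. For $d=4$ the same holds
for $\tilde\Omega$ and $\tilde\theta$. If $\tilde\Omega=0$, then
$\Omega^2=V^2+2\sigma\Omega-\sigma^2\le L^2z^2+L\eta\sigma$, and so
\begin{equation}\label{cost2}
\Omega^2/\theta\le L\sigma+2L^2z^2/\eta .
\end{equation}

We now set $w(x)=x+e(\theta)$ with $e=\Omega+k(\theta)\Omega^2$, and $e=0$
at the two ends. There are three cases.
\begin{enumerate}
\item[(A)] For $d=3$, take $k=-3/(4\theta)$. Here $L\le3/16$.
\item[(B)] For $d=4$ and the gap $(1,\frac43)$, take
$k=-\frac34[\frac1\theta+\frac1{2-\theta}]$ for $\theta\le1$ and $k=0$ for
$\theta>1$. Here $L\le1/8$, and $e$ is continuous because $\Omega(1)=0$.
\item[(C)] For the other gaps with $d=4$, take
$k=3(\theta-1)/\eta^2-3/(4\theta)$. Here $L\le3/[8(n^2-1)]$ for a left gap,
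where $n\ge3$, and $L\le3/[8n(n+2)]$ for a right gap. So $L\le3/64$ and
$L/\eta\le3/32$. Also $L/\eta^2$ is at most $3/16$ on the left and $27/256$
on the right.
\end{enumerate}

In each case the bounds on $|\Omega|$ give $|k\Omega|\le1/5$ and
$|k'|\Omega^2\le L/5$, so that $|e'|\le8L/5<1/3$. Hence
$0\le w\le4x/3$ and $w'\ge2/3$. This gives $2xw'\ge w$, so $v$ is
nondecreasing. Also $e^2\le\frac{36}{25}\Omega^2$ and
\[
e(\theta)+e(2-\theta)
=-\tfrac34\Omega^2\bigl[\tfrac1x+\tfrac1{2-x}\bigr].
\]
Since $v=x+2e+e^2/x$, we obtain
\[
v(x)+v(2-x)-2\le\bigl(\tfrac{36}{25}-\tfrac32\bigr)\Omega^2
\bigl[\tfrac1x+\tfrac1{2-x}\bigr]\le0 .
\]
Thus $w$ is admissible. It remains to check that
$\Delta=w(x)+\tilde w(y)-u(t)$ is nonnegative.

In case (A), (\ref{cost2}) gives
\[
\Delta=\sigma+D-\frac{3\Omega^2}{4\theta}\ge D-3L^2z^2 .
\]
We use (\ref{slack}) with $t\le3$. For the left gap, $K\ge1.07$ and
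$D\ge0.12z^2$, while $3L^2<0.11$. For the right gap, $L\le1/8$ and
$D\ge0.08z^2$, while $3L^2<0.05$. So $\Delta\ge0$.

In case (B), we have $\Delta=\sigma+D\ge0$ if $x,y\le1$. For $x\ge1$ and
$y=0$, (\ref{cost2}) gives
\[
\Delta\ge\sigma+D-\frac{3\Omega^2}{2\theta}\ge D-\tfrac92L^2z^2\ge0,
\]
because $D\ge0.13z^2$ for $t\le2$. Hence $w\ge u$ on $[1,2]$. Now let
$y\ge1$. Since $u$ is concave and $u(1)=1$,
\[
u(x+y)-w(y)\le u(x+y)-u(y)\le u(x+1)-1 .
\]
For $x\le1$ the last expression is at most $w(x)$, by the case $y=1$
already treated. For $x\ge1$ it is at most $u(x)\le w(x)$, because
$u(x+1)-u(x)\le u(2)-u(1)\le1$. By the symmetry between $x$ and $y$, all
pairs are covered.

In case (C), put $N=(\Omega^2+\tilde\Omega^2)^{1/2}\le L\eta/\sqrt2$ and
$H=|x-y|/2\le\min(t,4-t)/2$. We have
$|\Omega+\tilde\Omega|\le\sigma+Lz$ and
$|\Omega-\tilde\Omega|\le\sqrt2N\le L\eta$. Together with
$\delta\ge\eta-z$, this gives
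\begin{align*}
(\theta-1)\Omega^2+(\tilde\theta-1)\tilde\Omega^2
&=\tfrac12\delta N^2
+\tfrac12(\theta-\tilde\theta)(\Omega-\tilde\Omega)(\Omega+\tilde\Omega)\\
&\ge\tfrac12\eta N^2-L\eta\sigma
-L\Bigl(\sqrt2H+\frac\eta{2\sqrt2}\Bigr)Nz .
\end{align*}
Put $\bar z=z/(\sqrt t+b)$ and
$G=(\sqrt2H+\eta/(2\sqrt2))(\sqrt t+b)$. Using (\ref{slack}) and
(\ref{cost}), we obtain
\begin{equation}\label{quadratic}
\Delta\ge\Bigl(1-\frac{3L}\eta\Bigr)\sigma+\frac{3N^2}{4\eta}
-\frac{3LG}{\eta^2}N\bar z
+\Bigl[K-\frac{3L^2}{2\eta}(\sqrt t+b)^2\Bigr]\bar z^2 .
\end{equation}
The first term is nonnegative. In case (C) we have $t\le4$,
$\alpha\ge4/3$, $\beta\le3$ and $\beta/\alpha\le9/8$. So $K\ge1.23$, and
the last bracket is at least $1.13$. The remaining terms of
(\ref{quadratic}) are a quadratic form in $N$ and $\bar z$, which is
nonnegative provided that
\[
3L^2G^2/\eta^3\le1.13 .
\]
The product $\min(t,4-t)(\sqrt t+b)$ is largest at $t=2$, so
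\[
G\le\sqrt2(\sqrt2+b)+\frac{\eta(2+b)}{2\sqrt2}.
\]
For a left gap, $b\le\sqrt2$ and $\eta\le1/2$. Then $G\le4.61$, and
$3\cdot\frac3{32}\cdot\frac3{16}\cdot4.61^2<1.13$. For a right gap,
$b\le\sqrt3$ and $\eta\le2/3$. Then $G\le5.33$, and
$3\cdot\frac3{32}\cdot\frac{27}{256}\cdot5.33^2<0.85$.

So (\ref{scalar}) holds in every case, and the proof of (ii) is complete.

\paragraph{Conclusions.}
The constant $0.739$ of bit commitment exceeds Kitaev's $1/\sqrt2$ because
$\sqrt2\,I$ is not a sum of two projections. The same obstruction is
present for three values, and it disappears from four values on. In
particular, for strings of $n\ge2$ bits the optimal cheating probability is
$2^{-n/2}$. It is approached by frame protocols with two messages and no
weak coin flipping. Through the conversion of~\cite{sikora}, these also
give three-message die rolling protocols that approach Kitaev's bound for
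every $d\ge4$.

Our result does not determine the whole curve for $d\ge5$. On the gaps
other than $(d-1,d)$ we have proved only that
$1/(dp)<\Gamma_d(p)\le\gamma_d(p)$. The uncertainty is small. These gaps
have length at most $1/(d-1)$, and in a gap $-f\le(\beta-\alpha)^2/8$.
Since $dp\,\gamma_d(p)=[1-pf(1/p)]^2$, the two bounds differ by a factor of
at most $1+1/[3(d-1)^2]$. We conjecture that $\Gamma_d=\gamma_d$ there as
well, which would follow from (\ref{bell}) for those gaps.

\end{document}
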